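\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\bit}{\{0,1\}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\prove}{\mathsf{Prove}}
\newcommand{\verify}{\mathsf{Verify}}

\title{Near-Maximal Verifiable Quantum Advantage without Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
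\maketitle

\begin{abstract}
Yamakawa and Zhandry found an $\NP$ search problem that, relative to a random
oracle, is quantumly easy and classically hard. For an oracle of $N$ bits, their
classical lower bound is $2^{(\log N)^c}$ queries, for a constant $c<1$. We
construct problems with the following unconditional guarantees, where
$\delta>0$ is any constant.
\begin{itemize}
\item $O(\log N\log\log N)$ quantum queries suffice, while a classical
algorithm must read $(1-\delta)N$ bits of a random oracle to succeed with
probability above $1/N$.
\item $O(\log N)$ quantum queries suffice, while a classical algorithm needs
$\Omega(N/\log N)$.
\item A quantum algorithm with $\polylog N$ queries succeeds with probability
exactly $1$, while a classical algorithm needs $(1-\delta)N$ queries. Here
$\delta$ can be as small as $1/\polylog N$.
\end{itemize}
The quantum algorithms make one round of parallel queries and work for every
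oracle. They and the classical verifiers run in time $\polylog N$. We also show
that any such advantage needs $\Omega(\log N)$ quantum queries and
$\delta\ge 1/\polylog N$.
\end{abstract}

\section{Introduction}

{\it How large can a verifiable quantum speed-up be when the input is uniformly
random?} For decision problems, the gap in query complexity is at most
polynomial. This was conjectured by Aaronson and Ambainis~\cite{AA14} and
recently proved~\cite{Tur26,BDST26}. Search problems behave differently.
Yamakawa and Zhandry~\cite{YZ24} gave a search problem relative to a random
oracle whose solutions are checked in classical polynomial time and found in
quantum polynomial time, but cannot be found with polynomially many classical
queries.

\paragraph{The size of the gap.} Let $N$ be the number of bits in the oracle's
truth table. The construction of~\cite{YZ24} with security parameter $\lambda$
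has $N=2^{\Theta(\lambda\log\lambda)}$, and is proved sound against
$2^{\lambda^c}$ classical queries for a constant $c<1$. This is $N^{o(1)}$. The
only evident limit is $N$, since an algorithm that has read the whole table
needs no more queries. One might expect the truth to lie well below this limit.
To be verifiable, a solution can depend on only $\polylog N$ bits of the oracle,
and there are very many solutions, so a classical algorithm that has read
$99\%$ of the oracle would seem well placed to find one.

\subsection{Our Results}

We show that reading $99\%$ of the oracle need not be enough. A \emph{proof of
quantumness} below is a search problem together with a quantum solver (the
prover) and a deterministic classical verifier, both running in time
$\polylog N$. Queries are to single bits.

\begin{theorem}[Informal]\label{thm:inf-main}
For $1\le r\le \log N/\log\log N$, there is a proof of quantumness whose prover
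makes $O(r\log N)$ parallel queries and succeeds with probability
$1-N^{-\Omega(1)}$ on every oracle. On a random oracle, a classical algorithm
with $N/O(\log N)^{1/r}$ queries succeeds with probability at most $1/N$.
\end{theorem}

The case $r=1$ separates $O(\log N)$ quantum queries from $\Omega(N/\log N)$
classical queries. The case $r=\Theta(\delta^{-1}\log\log N)$ separates
$O(\delta^{-1}\log N\log\log N)$ from $(1-\delta)N$. With more queries, we can
also remove the prover's error.

\begin{theorem}[Informal]\label{thm:inf-exact}
For $\delta\ge1/\polylog N$, there is a proof of quantumness whose prover
succeeds with probability exactly $1$ on every oracle, and which is sound
against $(1-\delta)N$ classical queries to a random oracle.
\end{theorem}

Both problems have a solution for every oracle, so the theorems also separate
quantum from randomized query complexity within the query analogue of
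$\mathsf{TFNP}$. Little room is left on either side.

\begin{theorem}[Informal]\label{thm:inf-limits}
Suppose the prover makes $Q$ queries and the verifier makes $C$ queries. On a
random oracle, a classical algorithm can succeed with constant probability
using $O(C\cdot 9^Q)$ queries. It can also do so using $(1-\Omega(1/C))N$
queries.
\end{theorem}

Thus the number of quantum queries in Theorem~\ref{thm:inf-main} is optimal up
to a constant factor for $r=1$, and up to a factor $O(\log\log N)$ when the
classical bound is $(1-\delta)N$ with constant $\delta$. The range of $\delta$
in Theorem~\ref{thm:inf-exact} is optimal.

\subsection{Discussion}

\paragraph{Work building on Yamakawa and Zhandry.} Their problem has been
adapted to communication complexity~\cite{GGJL25} and to certified
randomness~\cite{CKMRST26}. Jordan et al.~\cite{DQI} developed the related
method of decoded quantum interferometry (DQI), which we use. Two recent works
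are closest to ours. Kramer et al.~\cite{KGJES26} prove that a folded version
of DQI reaches scores that need super-polynomially many classical queries. As
in our first construction, their verifier checks a threshold and their quantum
algorithm uses unique decoding. Bostanci, Huang and
Vaikuntanathan~\cite{BHV26} combine low-rate multiplicity codes with biased
oracles to separate quantum from classical advice. Their codes tolerate large
lists, and could plausibly push the argument of~\cite{YZ24} to $N^{1-\alpha}$
queries for constant $\alpha>0$. As far as we know, no earlier work on
verifiable problems with a random oracle gives a classical bound of
$N^{1-o(1)}$, a bound of $2^{\Omega(Q)}$ against a $Q$-query prover, or an
exponential speed-up for an algorithm that never errs.

\paragraph{Other large separations.} Fourier sampling and Fourier fishing
separate one quantum query from $\Omega(N)$ classical queries~\cite{AC17}, but
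their outputs cannot be checked with few queries. Partial Boolean functions
separate $O(1)$ from $N^{1-\alpha}$~\cite{BS21,SSW21}, and there are large gaps
for exact algorithms too~\cite{Ye26}. Those results rely on a promise about the
input.

\paragraph{What remains open.} We do not know whether $O(\log N)$ quantum
queries can force $\Omega(N)$ classical queries, nor whether an exact prover
can use nearly logarithmically many. Our results are asymptotic. We have not
optimized the constants or the degrees of the polynomial running times.

\subsection{Overview}

Put $m=\log N$. In~\cite{YZ24}, a proof is a codeword, and each of its symbols
is used directly as an oracle input. Soundness comes from list recovery: few
codewords have many symbols among the adversary's queries. Folded Reed--Solomon
codes give this guarantee only when the lists are a very small part of the
alphabet. We therefore make the alphabet much larger than the oracle, and
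derive polynomially many oracle inputs from each symbol with a randomness
extractor. Each derived input defines a \emph{test}, which is a signed parity
of $r$ oracle bits. The verifier asks that the sum of all tests be
$\Omega(\sqrt d)$ standard deviations above zero, where $d=\Theta(m)$.

\paragraph{Classical hardness.} Call a test covered if all of its bits have
been read. An adversary that reads a $\mu$ fraction of the oracle covers about
a $\mu^r$ fraction of all possible tests. By the extractor property, only a
tiny part of the alphabet has much more than this share of its tests covered.
List recovery now applies, and leaves $2^{O(m)}$ codewords with an unusual
number of covered tests. (Expanding graphs play a similar role in the domain
extension of Maurer and Tessaro~\cite{MT07}.) The adversary could still choose,
among all $2^{O(dm)}$ codewords, one whose covered tests happen to be
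favorable. This gains $O(\sqrt{dm\mu^r})$ standard deviations, which is
harmless once $\mu^r$ is a small multiple of $1/m$. This is the source of the
trade-off in Theorem~\ref{thm:inf-main}.

\paragraph{Quantum easiness.} We split the tests into $d$ blocks. The prover
evaluates one test per block, in superposition, and must then erase the record
of which tests it chose. Decoding the dual code reveals which \emph{symbols}
were used, but not which extractor seeds. The extractor is not linear, so it
offers no decoder. We add to its output a term $u+\theta_y v$, where $u$ and
$v$ are parts of the symbol and $y$ is the seed. This preserves extraction, and
it places tests with different seeds on disjoint Fourier supports. The seed can
then be read from the decoded error.

\paragraph{Exact correctness.} The prover can also make the amplitude of a
codeword proportional to the product of its $d$ block sums. It then never
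outputs a codeword with a zero block sum. We show that avoiding zero in every
block is already classically hard.

\subsection{Organization}

Sections~\ref{sec:prelim} and~\ref{sec:defs} contain tools and definitions,
Section~\ref{sec:codes} the codes, and Section~\ref{sec:technical} two lemmas
shared by both constructions. Sections~\ref{sec:poq}, \ref{sec:exact}
and~\ref{sec:limits} prove Theorems~\ref{thm:inf-main}, \ref{thm:inf-exact}
and~\ref{thm:inf-limits}, respectively.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.} Logarithms are to base $2$, and
$[n]=\{1,\dots,n\}$. We identify $\FF_{2^a}$ with $\bit^a$ through a fixed
basis, which can be constructed deterministically in time
$\poly(a)$~\cite{Sho90}. The dot product and transposes are over $\FF_2$. Let
$\chi_e(\sigma)=(-1)^{e\cdot\sigma}$. For $g:\bit^M\to\{\pm1\}$, let
$\hat g(e)=\Ex_\sigma[g(\sigma)\chi_e(\sigma)]$, so that
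$g=\sum_e\hat g(e)\chi_e$. The Hadamard transform maps
$2^{-M/2}\sum_\sigma g(\sigma)\ket{\sigma}$ to $\sum_e\hat g(e)\ket e$.

\subsection{Extractors and Walks}

\begin{lemma}[Strong extractors~\cite{GUV09}; see also~\cite{DR24}]
\label{lem:ext}
There is a constant $c_0$ such that the following holds whenever
$0<\epsilon\le1/4$ and $c_0\log(\ell/\epsilon)\le a\le \ell/2$. There is a
function $\Ext:\bit^\ell\times[D]\to\bit^a$, computable in time
$\poly(\ell/\epsilon)$, where $D=\poly(\ell/\epsilon)$ is a power of two, such
that $(y,\Ext(\xi,y))$ is $\epsilon$-close to uniform for uniform $y$ and any
independent $\xi$ of min-entropy at least $2a$.
\end{lemma}

We use it as a sampler, as in~\cite{Zuc97}. For every
$\varphi:[D]\times\bit^a\to[0,1]$,
\begin{equation}\label{eq:sampler}
\bigl|\{\xi:\ \Ex_y\varphi(y,\Ext(\xi,y))>\Ex\varphi+\epsilon\}\bigr|<2^{2a}.
\end{equation}
Otherwise the uniform distribution on this set would contradict the lemma.
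Inputs shorter than $\ell$ bits are padded with zeros.

A multiset $\Gamma\subseteq\bit^{m_0}$ is \emph{$\eta$-biased} if
$|\Ex_{g\in\Gamma}\chi_e(g)|\le\eta$ for all $e\ne0$. For every $j$ there is an
$(m_0/2^j)$-biased multiset indexed by $\bit^{2j}$ whose elements are
computable in time $\poly(m_0,j)$~\cite{AGHP92}. The next lemma is the standard
hitting property of expander walks.

\begin{lemma}\label{lem:walk}
Let $v_1\in\bit^{m_0}$ be uniform, and let $v_{l+1}=v_l+g_l$ with the $g_l$
drawn independently from an $\eta$-biased multiset. If
$R_1,\dots,R_r\subseteq\bit^{m_0}$ have average density at most $\mu$, then
$\Pr[\forall l\in[r],\ v_l\in R_l]\le(\mu+\eta)^r$.
\end{lemma}
\begin{proof}
Let $\mu_l$ be the density of $R_l$, let $\Pi_l$ be multiplication by its
indicator, and let $P$ be the walk operator. Then $P$ is within $\eta$ in
operator norm of the projection onto constants, so
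$\|\Pi_lP\Pi_{l+1}\|\le\sqrt{\mu_l\mu_{l+1}}+\eta$. With the normalized inner
product, the probability equals
\[
\langle 1,\Pi_1P\Pi_2\cdots P\Pi_r1\rangle
\le\sqrt{\mu_r\mu_1}\prod_{l<r}\bigl(\sqrt{\mu_l\mu_{l+1}}+\eta\bigr).
\]
The $r$ factors on the right have average at most $\mu+\eta$, because
$\sqrt{\mu_l\mu_{l'}}\le(\mu_l+\mu_{l'})/2$. Apply the AM--GM inequality.
\end{proof}

\subsection{Other Lemmas}

\begin{lemma}[Hoeffding's maximal inequality~\cite{Hoe63}]\label{lem:hoeff}
For independent uniform signs $\zeta_1,\dots,\zeta_n$ and $\tau>0$, we have
$\Pr[\max_{j\le n}(\zeta_1+\dots+\zeta_j)\ge\tau]\le e^{-\tau^2/(2n)}$.
\end{lemma}

\begin{lemma}[Bonami; see {\cite[Chapter 9]{OD14}}]\label{lem:bonami}
A real polynomial $f$ of degree at most $Q$ in independent uniform signs
satisfies $\|f\|_4^2\le3^Q\|f\|_2^2$.
\end{lemma}

\section{Definitions in the Random Oracle Model}\label{sec:defs}

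The security parameter is $m$, and all statements are for sufficiently large
$m$. Parameters that depend on $m$ are assumed computable in time $\poly(m)$.
An oracle is a function $H:\bit^m\to\{\pm1\}$, with $N=2^m$ \emph{positions}. A
quantum query is the map $\ket{c,t}\mapsto H(t)^c\ket{c,t}$ for $c\in\bit$. It
equals the usual XOR query up to Hadamard gates on $c$.

\begin{definition}[Following~\cite{YZ24}]
A proof of quantumness consists of a quantum algorithm $\prove^H(1^m)$ that
outputs a classical string $x$, and a deterministic classical algorithm
$\verify^H(1^m,x)$, both running in time $\poly(m)$.

\smallskip\noindent\textbf{Correctness.} It has error $\epsilon$ if, for
\emph{every} $H$, the output of $\prove^H$ is rejected with probability at most
$\epsilon$.

\smallskip\noindent\textbf{Soundness.} It is $(T,\epsilon)$-sound if every
classical algorithm that makes at most $T$ queries, with unbounded time,
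outputs an accepted string with probability at most $\epsilon$ over a uniform
$H$ and its own coins.
\end{definition}

For soundness it suffices to consider deterministic adversaries that make
exactly $\lfloor T\rfloor$ distinct queries. A \emph{history} $\rho$ lists the
positions read so far and their values. Conditioned on a history, the unread
values are independent and uniform.

\section{Error Correcting Codes}\label{sec:codes}

Let $q=2^\kappa$, let $\gamma$ generate $\FF_q^*$, and let $s,n,k$ satisfy
$k\le ns<q$. Put $M=s\kappa$, $K=k\kappa$ and $\Sigma=\FF_q^s=\bit^M$. View
$x\in\bit^K$ as a polynomial $f=\sum_{j<k}f_jX^j$ over $\FF_q$. The $i$-th
symbol of its folded Reed--Solomon encoding~\cite{GR08} is
\[
L_ix=\bigl(f(\gamma^{(i-1)s}),f(\gamma^{(i-1)s+1}),\dots,f(\gamma^{is-1})\bigr)
\in\Sigma,\qquad i\in[n].
\]
Each $L_i$ is $\FF_2$-linear. The following properties are known. The third is
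the low-rate analysis of Guruswami, Umans and Vadhan~\cite{GUV09}, and we prove
it in the form that we need.

\begin{lemma}[Suitable codes]\label{lem:codes}\leavevmode
\begin{enumerate}
\item\label{it:indep} For uniform $x$, any $\lfloor k/s\rfloor$ of the symbols
$L_ix$ are independent and uniform.
\item\label{it:decode} If at most $k/(2s)$ of $e_1,\dots,e_n\in\Sigma$ are
nonzero, they can be recovered from $\sum_iL_i^\top e_i$ deterministically in
time $\poly(q)$.
\item\label{it:list} Let $2\le h\le q$ and $S\subseteq\Sigma$ with $|S|<h^s$.
At most $2^M$ strings $x$ have $L_ix\in S$ for $hsk$ or more indices $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~\ref{it:indep} is polynomial interpolation.

For Item~\ref{it:decode}, let $\phi$ be the $\FF_2$-linear bijection of $\FF_q$
with $u\cdot v=\Tr(u\phi(v))$. Unfold $(e_1,\dots,e_n)$ into
$(e'_t)_{0\le t<ns}\in\FF_q^{ns}$. Then
\[
x\cdot\sum_iL_i^\top e_i=\sum_{j<k}\Tr\Bigl(f_j\sum_t\phi(e'_t)\gamma^{tj}\Bigr).
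\]
The trace form is nondegenerate, so linear algebra yields the $k$ sums
$\sum_t\phi(e'_t)\gamma^{tj}$. These are the Reed--Solomon syndromes of a
vector of weight at most $k/2$, which the Berlekamp--Massey algorithm
recovers~\cite{Mas69}.

For Item~\ref{it:list}, since $|S|<h^s$ there is a nonzero
$F\in\FF_q[Y_1,\dots,Y_s]$ with individual degrees below $h$ that vanishes on
$S$. The polynomial $F(f(X),f(\gamma X),\dots,f(\gamma^{s-1}X))$ has degree
below $hsk$, and it vanishes at $\gamma^{(i-1)s}$ whenever $L_ix\in S$. It is
therefore zero for each $x$ being counted. A root $\theta$ of
$X^{q-1}-\gamma$ satisfies $\theta^{q^j}=\gamma^j\theta$, so it has degree
$q-1\ge k$ over $\FF_q$. Hence $f(\theta)$ determines $f$, and
$f(\gamma^j\theta)=f(\theta)^{q^j}$. Thus $f(\theta)$ is a root of
$F(Z,Z^q,\dots,Z^{q^{s-1}})$. As $h\le q$, this polynomial is nonzero and has
degree below $q^s=2^M$.
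\end{proof}

\section{Technical Lemmas}\label{sec:technical}

\subsection{Sampling}

The first lemma is a version of DQI~\cite{DQI}, which in turn descends from
Regev's reduction~\cite{Reg09}. Our version allows many tests on one symbol,
provided that their Fourier supports are disjoint.

Fix a code as above, with $q=\poly(m)$, $n=db_0$ and $k\ge2ds$. Split $[n]$
into intervals $I_1,\dots,I_d$ of length $b_0$. Let $Y$ be a set such that
$b=b_0|Y|$ is a power of two and $b=\poly(m)$. The \emph{tests} are the
elements of $W=[n]\times Y$, and the $j$-th \emph{block} is $B_j=I_j\times Y$.
Each test $w=(i,y)$ has a function $g_w:\Sigma\to\{\pm1\}$ that depends on $H$.
Define
\[
z_w(x)=g_w(L_ix),\qquad T_j(x)=\frac1{\sqrt b}\sum_{w\in B_j}z_w(x).
\]

\begin{lemma}\label{lem:sample}
Suppose that:
\begin{enumerate}
\item[(a)] $g_w(\sigma)$ is a sign times a product of $r$ values of $H$, where
the sign and the $r$ positions are computable from $(w,\sigma)$ in time
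$\poly(m)$ without queries;
\item[(b)] for every $H$, if $\hat g_{i,y}(e)\ne0$, then $e\ne0$ and $y$ is
computable from $(i,e)$ in time $\poly(m)$ without queries.
\end{enumerate}
Let $P(T)=T$ or $P(T)=(1+T)/\sqrt2$. There is a polynomial-time quantum
algorithm with $dr$ parallel queries that, for every $H$, outputs each
$x\in\bit^K$ with probability exactly $2^{-K}\prod_{j=1}^dP(T_j(x))^2$. For
$P(T)=T$ it uses only queries and Hadamard, NOT and Toffoli gates.
\end{lemma}
\begin{proof}
Write $P(T)=p_0+p_1T$. For each block $j$, prepare a flag qubit
$p_0\ket0+p_1\ket1$. Controlled on the flag, create a uniform superposition
over $w\in B_j$ and $\sigma\in\Sigma$, apply the phase $g_w(\sigma)$, and apply
the Hadamard transform to $\sigma$. By (a), this takes $r$ parallel queries,
after which the workspace is uncomputed. Register $j$ now holds
\[
p_0\ket{0,0,0}+\frac{p_1}{\sqrt b}\sum_{w\in B_j}\sum_e\hat g_w(e)\ket{1,w,e}.
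\]
In a new register, compute $t=\sum_jL_{i_j}^\top e_j$, where $j$ ranges over
the registers with flag $1$, and register $j$ contains $w_j=(i_j,y_j)$ and
$e_j$.

Consider any basis state of nonzero amplitude. Its indices $i_j$ lie in
different intervals, its $e_j$ are nonzero by (b), and there are at most
$d\le k/(2s)$ of them. By Item~\ref{it:decode} of Lemma~\ref{lem:codes}, we can
compute all flags, all $i_j$ and all $e_j$ from $t$. By (b), we can then
compute all $y_j$. XORing these values into the $d$ registers returns them to
zero, without error.

Finally, apply the Hadamard transform to $t$ and measure. Since
$\chi_t(x)=\prod_j\chi_{e_j}(L_{i_j}x)$, the amplitude of $x$ is
\[
2^{-K/2}\prod_{j=1}^d\Bigl(p_0+\frac{p_1}{\sqrt b}\sum_{(i,y)\in B_j}\sum_e
\hat g_{i,y}(e)\chi_e(L_ix)\Bigr)=2^{-K/2}\prod_{j=1}^dP(T_j(x)).
\]
When $p_0=0$ the flags are constant, so no controlled Hadamard gate is needed.
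\end{proof}

\subsection{Counting Candidates}

The second lemma abstracts the soundness argument of~\cite{YZ24}, and allows
for an additional bad event.

\begin{lemma}\label{lem:count}
Suppose each set $R$ of at most $T$ positions is assigned a set $X(R)$ of at
most $L$ strings, with $X(\emptyset)=\emptyset$ and $X(R)\subseteq X(R')$ for
$R\subseteq R'$. Call a history $\rho$ with read set $R$ \emph{$\eta$-lucky}
if some $x\notin X(R)$ satisfies $\Pr[\verify^H\text{ accepts }x\mid\rho]>\eta$.
A deterministic adversary making $T$ queries outputs an accepted string with
probability at most
\[
(L+1)\eta+\Pr[\text{it reaches an $\eta$-lucky history}].
\]
\end{lemma}
\begin{proof}
Let $\rho_t$ be the history after $t$ queries, with read set $R_t$, and let
$x^*$ be the output. Put $Z_t=X(R_{t+1})\setminus X(R_t)$ for $t<T$, and
$Z_T=\{x^*\}\setminus X(R_T)$. The history $\rho_t$ determines the next query,
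so it determines $Z_t$. Moreover, $x^*$ lies in some $Z_t$, and
$\sum_t|Z_t|\le L+1$. The probability of succeeding without reaching a lucky
history is therefore at most
\[
\sum_{t=0}^T\Ex\Bigl[\mathbf 1[\rho_t\text{ is not lucky}]\sum_{x\in Z_t}
\Pr[x\text{ is accepted}\mid\rho_t]\Bigr]
\le\eta\Ex\Bigl[\sum_t|Z_t|\Bigr]\le(L+1)\eta.\qedhere
\]
\end{proof}

\section{Proofs of Quantumness}\label{sec:poq}

\begin{theorem}\label{thm:main}
Let $r=r(m)$ be a power of two with $1\le r\le m/\log m$, and let
$\mu=(2^{17}m)^{-1/r}$. There is a proof of quantumness with error
$2^{-\Omega(m)}$ that is $(\mu N,1/N)$-sound and whose prover makes $O(rm)$
parallel queries.
\end{theorem}

\begin{corollary}
There are proofs of quantumness with error $N^{-\Omega(1)}$ and with:
\begin{enumerate}
\item $O(\log N)$ quantum queries and $(\Omega(N/\log N),1/N)$-soundness;
\item $O(\delta^{-1}\log N\log\log N)$ quantum queries and
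$((1-\delta)N,1/N)$-soundness, for any $(\log m)^3/m\le\delta<1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $r=1$, or the least power of two that is at least $\ln(2^{17}m)/\delta$.
In the second case $\mu\ge e^{-\delta}\ge1-\delta$.
\end{proof}

We now prove Theorem~\ref{thm:main}.

\paragraph{Addresses.} Let $m_0=m-\log r$, and view $H$ as $r$ tables
$H_1,\dots,H_r:\bit^{m_0}\to\{\pm1\}$. Let $a=10m$. An \emph{address}
$\alpha\in\FF_{2^a}$ is read as a sign bit $c(\alpha)$, a point
$v_1(\alpha)\in\bit^{m_0}$, and $r-1$ indices into an $m^{-3}$-biased multiset.
Leftover bits are ignored. Each index needs at most $8\log m+2$ bits, so $a$
bits suffice. The indices define a walk $v_1(\alpha),\dots,v_r(\alpha)$ as in
Lemma~\ref{lem:walk}. The \emph{positions of $\alpha$} are the pairs
$(l,v_l(\alpha))$ for $l\in[r]$. Define
\[
G(\alpha)=(-1)^{c(\alpha)}\prod_{l=1}^rH_l(v_l(\alpha)).
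\]
Because of the sign bit, $\hat G(0)=0$ for every $H$.

\paragraph{Parameters.} Let $\epsilon=2^{-14}/m$ and $d=2^{12}m$. Let
$\Ext:\bit^{101m}\times[D]\to\bit^a$ be given by Lemma~\ref{lem:ext} with error
$\epsilon/4$. Let $\beta$ be the least power of two with
$\beta\ge12(100m)^2/\epsilon$, and let $h$ be the least power of two with
$h\ge\max\{D,200md\beta\}$. Use the code with
\[
q=h^2=2^\kappa,\qquad b_0=\beta h,\qquad n=db_0,\qquad
s=\lceil100m/\kappa\rceil,\qquad k=3ds.
\]
The numbers $D,q,n$ are $\poly(m)$. Using $s\le100m$ and $\kappa\le m$, we get
\begin{equation}\label{eq:params}
k\le ns<q,\quad 100m\le M\le101m,\quad K=3dM,\quad
hsk\le\frac{\epsilon n}4,\quad h^s=2^{M/2}>2^{4a}.
\end{equation}

\paragraph{Construction.} Let $Y=[D]$, so that $b=b_0D$ and $|W|=db$. Fix
distinct $\theta_1,\dots,\theta_D\in\FF_{2^a}$. Parse $\sigma\in\Sigma$ as
$(\xi,u,v)$ with $u,v\in\FF_{2^a}$ and $\xi\in\bit^{M-2a}$, and set
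\[
A_y(\sigma)=\Ext(\xi,y)+u+\theta_yv,\qquad g_{i,y}(\sigma)=G(A_y(\sigma)).
\]
A string $x\in\bit^K$ is \emph{proper} if the $r|W|$ positions of the addresses
$A_y(L_ix)$, for $(i,y)\in W$, are all distinct. This does not depend on $H$.
\begin{description}
\item[$\prove^H(1^m)$:] Run the algorithm of Lemma~\ref{lem:sample} with
$P(T)=(1+T)/\sqrt2$.
\item[$\verify^H(1^m,x)$:] Accept if and only if $x\in\bit^K$ is proper and
$\sum_{w\in W}z_w(x)\ge d\sqrt b/2$.
\end{description}
The prover makes $dr=O(rm)$ queries. The threshold condition is equivalent to
$\sum_jT_j(x)\ge d/2$.

Condition (a) of Lemma~\ref{lem:sample} is clear. For (b), let $\Theta_y$ be
the binary matrix of multiplication by $\theta_y$. Then
\[
g_{i,y}(\xi,u,v)=\sum_{\omega\ne0}\hat G(\omega)\,\chi_\omega(\Ext(\xi,y))\,
\chi_\omega(u)\,\chi_{\Theta_y^\top\omega}(v).
\]
So every $e=(e_\xi,e_u,e_v)$ in the Fourier support has $e_u\ne0$ and
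$e_v=\Theta_y^\top e_u$. Since $\Theta_y-\Theta_{y'}$ is invertible for
$y\ne y'$, only one seed satisfies this equation. We find it by trying all $D$
seeds.

\paragraph{Correctness.}
\begin{lemma}\label{lem:correct}
For every $H$, the prover's output is accepted with probability
$1-2^{-\Omega(m)}$.
\end{lemma}
\begin{proof}
Fix $H$, and regard $z_w$ and $T_j$ as functions of the $n$ symbols. The
prover's output is a uniform codeword reweighted by
$\Lambda=\prod_j(1+T_j)^2/2$. We compare it with the \emph{ideal} distribution,
in which $n$ independent uniform symbols are reweighted by $\Lambda$.

Expanding $\Lambda$ gives a sum of terms that each depend on at most $2d$
symbols. Any $3d$ symbols of a uniform codeword are independent and uniform.
Hence
\begin{quote}
($*$) a sum of functions of at most $d$ symbols each has the same expectation
under the prover's distribution and the ideal distribution.
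\end{quote}
In particular, the ideal distribution has total mass $1$. Under it, the $d$
blocks are independent and identically distributed.

\smallskip\noindent\textbf{One block.} In this paragraph the symbols are
independent and uniform, and $T=T_j$. The $z_w$ have mean zero. They are
pairwise orthogonal, by independence for different symbols and by disjoint
Fourier supports for the same symbol. Thus $\Ex T^2=1$. Flipping the sign
coordinate of $u$ in every symbol negates every $z_w$, so $\Ex T=\Ex T^3=0$.

Write $T=\sum_{i\in I_j}X_i$ with $X_i=b^{-1/2}\sum_yz_{i,y}$. The $X_i$ are
independent with mean zero, and $|X_i|\le\sqrt{D/b_0}\le1$. Using
$e^x\le1+x+x^2$ for $|x|\le1$, we get $\Ex e^{\pm T}\le e$, and hence
$\Ex e^{|T|}\le2e$. Define
\[
\psi(\nu)=\Ex\bigl[\tfrac12(1+T)^2e^{\nu(T-1)}\bigr].
\]
Then $\psi(0)=1$ and $\psi'(0)=\frac12\Ex[T^3+T^2-T-1]=0$. For $|\nu|\le1/2$,
the bound on $\Ex e^{|T|}$ shows that
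$\psi''(\nu)=\frac12\Ex[(T^2-1)^2e^{\nu(T-1)}]$ is at most an absolute
constant. So there is an absolute constant $c_1\ge1$ with
$\psi(\nu)\le e^{c_1\nu^2}$ for $|\nu|\le1/2$.

\smallskip\noindent\textbf{The threshold.} Let $U=\sum_j(T_j-1)$ and
$\nu=1/(4c_1)$. Under the ideal distribution,
\[
\Ex e^{\nu|U|}\le\psi(\nu)^d+\psi(-\nu)^d\le2e^{\nu d/4}.
\]
Let $p$ be the largest even integer with $p\le\nu d/2$. We have
$U^p\le(p/(e\nu))^pe^{\nu|U|}$ pointwise, and ($*$) applies to $U^p$ because
$p\le d$. By Markov's inequality, the prover's output satisfies
\[
\Pr\Bigl[\sum_jT_j<\frac d2\Bigr]\le\frac{\Ex U^p}{(d/2)^p}
\le\Bigl(\frac{2p}{e\nu d}\Bigr)^p\,2e^{\nu d/4}
\le2e^{-p+\nu d/4}\le2e^{2-\nu d/4}=2^{-\Omega(m)}.
\]

\smallskip\noindent\textbf{Properness.} Fix two distinct tests. For independent
uniform symbols, their addresses are independent and uniform. For tests on the
same symbol, this holds because
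$(u,v)\mapsto(u+\theta_yv,u+\theta_{y'}v)$ is a bijection. Each $v_l(\alpha)$
is uniform when $\alpha$ is, so the two tests share a position with probability
at most $r2^{-m_0}=r^2/N$. This event involves at most two blocks, and each
block's weight is at most $(1+\sqrt b)^2/2\le2b$. Its ideal probability is
therefore at most $4b^2r^2/N$. By ($*$), the same bound holds for the prover.
Summing over pairs of tests, the output is improper with probability at most
$\poly(m)/N$.
\end{proof}

\paragraph{Soundness.}
\begin{lemma}\label{lem:sound}
The construction is $(\mu N,1/N)$-sound.
\end{lemma}
\begin{proof}
Let $R$ be a set of at most $\mu N$ positions. An address is \emph{covered} if
all its positions lie in $R$. A test $(i,y)$ of $x$ is covered if $A_y(L_ix)$
is. Let $X(R)$ be the set of $x\in\bit^K$ with more than $\epsilon|W|$ covered
tests. This set is monotone in $R$ and empty for $R=\emptyset$.

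\begin{claim}\label{cla:size}
$|X(R)|\le2^M$.
\end{claim}
\begin{proof}
We have $\mu\ge2^{-17}/m$ and $r\le m$. By Lemma~\ref{lem:walk}, the fraction
of covered addresses is at most
\[
(\mu+m^{-3})^r\le\mu^r\exp(rm^{-3}/\mu)\le2\mu^r=\epsilon/4.
\]
Call a symbol $\sigma$ \emph{heavy} if $A_y(\sigma)$ is covered for more than
$\epsilon D/2$ seeds $y$. Fix $u$ and $v$, and let $\varphi(y,t)$ indicate that
$t+u+\theta_yv$ is covered. Then $\Ex\varphi\le\epsilon/4$, so
by~\eqref{eq:sampler} fewer than $2^{2a}$ values of $\xi$ make $(\xi,u,v)$
heavy. In total there are fewer than $2^{4a}<h^s$ heavy symbols.

If $L_ix$ is heavy for fewer than $hsk\le\epsilon n/4$ indices $i$, then $x$
has at most $\epsilon nD/4+\epsilon nD/2<\epsilon|W|$ covered tests. So every
$x\in X(R)$ has at least $hsk$ heavy symbols, and Item~\ref{it:list} of
Lemma~\ref{lem:codes} gives the bound.
\end{proof}

\begin{claim}\label{cla:lucky}
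The adversary reaches an $e^{-d/32}$-lucky history with probability at most
$2^{-dm}$.
\end{claim}
\begin{proof}
Suppose $x$ witnesses that a history is lucky. Then $x$ is proper and has at
most $\epsilon|W|$ covered tests. Given the history, the values of its
uncovered tests are independent uniform signs, since each has an unread
position that no other test uses. By Lemma~\ref{lem:hoeff}, they sum to
$d\sqrt b/4$ or more with probability at most
$\exp(-(d^2b/16)/(2db))=e^{-d/32}$. The covered tests of $x$ must therefore sum
to more than $d\sqrt b/4$.

Now fix a proper $x$. For the analysis, let the adversary go on to read all
remaining positions after it halts. List the values $z_w(x)$ in the order in
which the tests become covered. Each query covers at most one new test of $x$,
and that test's value is a known sign times the fresh oracle value. The list
thus consists of independent uniform signs. By Lemma~\ref{lem:hoeff}, some
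prefix of length at most $\epsilon db$ sums to more than $d\sqrt b/4$ with
probability at most $e^{-d/(32\epsilon)}=e^{-512dm}$. A union bound over the
$2^K\le2^{303dm}$ strings $x$ finishes the proof.
\end{proof}

By Lemma~\ref{lem:count} and the two claims, the adversary succeeds with
probability at most $(2^{101m}+1)e^{-128m}+2^{-dm}\le2^{-m}$.
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:sound} prove Theorem~\ref{thm:main}.

\begin{remark}
The usual probability-one statement follows. Choose a random oracle on all
input lengths, and fix a classical machine that makes at most $\mu2^m$ queries
on input $1^m$. By Markov's inequality, its success probability exceeds
$2^{-m/2}$ for at most a $2^{-m/2}$ fraction of oracles. By the Borel--Cantelli
lemma, almost surely this happens for only finitely many $m$, simultaneously
for all of the countably many machines.
\end{remark}

\section{Exact Proofs of Quantumness}\label{sec:exact}

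\begin{theorem}\label{thm:exact}
Let $1/\poly(m)\le\delta<1$ and $1\le\lambda\le\poly(m)$. There is a proof of
quantumness with error $0$ that is $((1-\delta)N,2^{-\lambda})$-sound. Its
prover makes one round of parallel queries, and otherwise uses only Hadamard,
NOT and Toffoli gates.
\end{theorem}

The verifier can no longer reject improper strings, since the prover might
output one. We instead use long parities, arranged so that the tests of
\emph{every} codeword have little overlap.

We need the following consequence of Stirling's formula. There is a rational
constant $c_2>0$ such that, for even $b\ge4$, if at most $\sqrt b$ of $b$ signs
are fixed and the rest are independent and uniform, then their sum is zero with
probability at least $c_2/\sqrt b$.

\paragraph{Parameters.} Let $s=3m$, and let $b$ be the least power of two with
$\sqrt b\ge8s^2$. Set
\[
d=\bigl\lceil2c_2^{-1}\sqrt b\,(3m^2+\lambda+1)\bigr\rceil,\qquad n=db,\qquad
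k=2ds.
\]
Let $q$ be the least power of two above $ns$. Then $q=\poly(m)$ and
$M\le3m^2$. Let $\Ext:\bit^{3m^2}\times[D]\to\bit^m$ be given by
Lemma~\ref{lem:ext} with error $\delta/4$. Let $D'$ be the least power of two
with $D'\ge2n/\delta$, and put $m_0=m-\log(DD')$. View $H$ as $DD'$ tables
$H_{y,y'}:\FF_{2^{m_0}}\to\{\pm1\}$. For $t\in\bit^m$, write $\bar t$ for its
first $m_0$ bits. In $\FF_{2^{m_0}}$, fix distinct elements
$\beta_1,\dots,\beta_n$ and distinct elements $\theta_1,\dots,\theta_{D'}$.

\paragraph{Construction.} There is one test per symbol, so $W=[n]$ and $b_0=b$.
Parse $\sigma\in\Sigma$ as $(c,\xi)$ with $c\in\bit$, and set
\[
g_i(\sigma)=(-1)^c\prod_{y\in[D]}\prod_{y'\in[D']}
H_{y,y'}\bigl(\overline{\Ext(\xi,y)}+\beta_i\theta_{y'}\bigr).
\]
We call the $DD'$ positions in this product the positions of $(i,\sigma)$.
\begin{description}
\item[$\prove^H(1^m)$:] Run the algorithm of Lemma~\ref{lem:sample} with
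$P(T)=T$.
\item[$\verify^H(1^m,x)$:] Accept if and only if $x\in\bit^K$ and
$T_j(x)\ne0$ for all $j\in[d]$.
\end{description}

\paragraph{Correctness.} The sign bit gives $\hat g_i(0)=0$ for every $H$, and
there is no seed to identify. So Lemma~\ref{lem:sample} applies with $r=DD'$.
The prover outputs $x$ with probability $2^{-K}\prod_jT_j(x)^2$, which is zero
for every rejected $x$.

\paragraph{Soundness.}
\begin{lemma}
The construction is $((1-\delta)N,2^{-\lambda})$-sound.
\end{lemma}
\begin{proof}
Let $R$ be a set of at most $(1-\delta)N$ positions. Call $(i,\sigma)$
\emph{heavy} if more than a $1-\delta/2$ fraction of its positions lie in $R$.
Call $i$ a heavy index of $x$ if $(i,L_ix)$ is heavy, and a \emph{light} index
otherwise. Let $X(R)$ be the set of $x$ with at least $2sk=4ds^2$ heavy
indices. It is monotone in $R$ and empty for $R=\emptyset$.

Fix $i$, and let
$\varphi(y,t)=\Pr_{y'}[(y,y',\bar t+\beta_i\theta_{y'})\in R]$. Then
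$\Ex\varphi=|R|/N\le1-\delta$. By~\eqref{eq:sampler}, fewer than $2^{2m+1}$
symbols $\sigma$ make $(i,\sigma)$ heavy. Over all $i$, there are fewer than
$n2^{2m+1}\le2^s$ such symbols. Item~\ref{it:list} of Lemma~\ref{lem:codes},
with $h=2$, gives $|X(R)|\le2^{3m^2}$.

Now fix a history with read set $R$, and a string $x\notin X(R)$. Let $\xi_i$
be the $\xi$-part of $L_ix$. Indices $i\ne i'$ use the same position in table
$(y,y')$ only if
\[
(\beta_i-\beta_{i'})\theta_{y'}
=\overline{\Ext(\xi_{i'},y)}-\overline{\Ext(\xi_i,y)}.
\]
For each $y$, at most one $y'$ satisfies this. So each index shares at most
$(n-1)D<\delta DD'/2$ of its positions with other indices. A light index has at
least $\delta DD'/2$ unread positions, and hence has an unread position that no
other index uses. Choose one such position for each light index, and condition
on all other values of $H$. The values $z_i(x)$ at heavy indices are now fixed,
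and those at light indices are independent and uniform.

Since $x$ has fewer than $4ds^2$ heavy indices, at least $d/2$ blocks contain
at most $8s^2\le\sqrt b$ of them. These blocks sum to zero independently, each
with probability at least $c_2/\sqrt b$. So $x$ is accepted with conditional
probability at most
\[
\exp\bigl(-c_2d/(2\sqrt b)\bigr)\le\eta:=2^{-(3m^2+\lambda+1)}.
\]
No history is therefore $\eta$-lucky, and Lemma~\ref{lem:count} bounds the
success probability by $(2^{3m^2}+1)\eta\le2^{-\lambda}$.
\end{proof}

This proves Theorem~\ref{thm:exact}.

\section{Limits of Verifiable Advantage}\label{sec:limits}

The next theorem allows adaptive provers and makes no assumption about running
time. Its first part combines the polynomial method~\cite{BBCMW01} with a
standard use of hypercontractivity.

\begin{theorem}\label{thm:limits}
Suppose a deterministic verifier makes at most $C$ queries, and a $Q$-query
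quantum algorithm outputs an accepted string with probability at least $p$ over
a uniform $H$. For all $\eta,\delta\in(0,1)$, there are classical algorithms
that, over a uniform $H$:
\begin{enumerate}
\item make at most $C\lceil9^Q\eta^{-2}\ln(1/\eta)\rceil$ queries and succeed
with probability at least $p-2\eta$;
\item make at most $(1-\delta)N$ queries and succeed with probability at least
$p-C\lceil\delta N\rceil/N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f_x(H)$ be the probability that the quantum algorithm outputs $x$, and let
$V_x(H)\in\bit$ indicate acceptance. Fix a history $\rho$, and take
expectations and norms conditioned on it. Each $f_x$ is a sum of squares of
real polynomials of degree at most $Q$ in the unread values~\cite{BBCMW01}. By
the triangle inequality and Lemma~\ref{lem:bonami},
$\|f_x\|_2\le3^Q\Ex f_x$. By Cauchy--Schwarz and $\sum_xf_x=1$, the conditional
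success probability satisfies
\[
p_\rho=\sum_x\Ex[f_xV_x]\le\sum_x3^Q\,\Ex[f_x]\sqrt{\Ex V_x}
\le3^Q\max_x\sqrt{\Ex V_x}.
\]

The first algorithm runs for at most $\lceil9^Q\eta^{-2}\ln(1/\eta)\rceil$
rounds. In each round, with current history $\rho$, it gives up if
$p_\rho<\eta$. Otherwise it runs the verifier on an $x$ that maximizes
$\Ex V_x$, and outputs $x$ if it is accepted. Each such attempt succeeds with
conditional probability at least $\eta^29^{-Q}$. So the probability that all
rounds are attempted and fail is at most $\eta$. The expectation of $p_\rho$ at
the final history is at least $p$. Hence $p\le\eta+1-\Pr[\text{give up}]$, and
the algorithm succeeds with probability at least $p-2\eta$.

The second algorithm chooses a uniform set $U$ of $\lceil\delta N\rceil$
positions and reads all the others. It fills $U$ with fresh random signs to get
an oracle $H'$, and simulates the quantum algorithm on $H'$ to get $x$. The
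oracle $H'$ is uniform, and $(H',x)$ is independent of $U$. So the verifier
accepts $x$ under $H'$ with probability at least $p$, and it queries $U$ with
probability at most $C|U|/N$. If it does not query $U$, it behaves identically
under $H$.
\end{proof}

For a proof of quantumness we have $C=\poly(m)$. If the error is at most $1/3$,
then $(N^{\Omega(1)},1/3)$-soundness forces $Q=\Omega(\log N)$, and
$((1-\delta)N,1/3)$-soundness forces $\delta\ge1/\polylog N$.

\end{document}
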